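# A short proof that the totalizing jump is a jump and an embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews, Lempp, Marcone, Miller and Valenti proved that their totalizing jump is a strictly increasing order-embedding of the Weihrauch degrees into themselves. We prove this in three short steps, using neither the recursion theorem, nor the s-m-n theorem, nor auxiliary versions of the jump. The new device is to delay the input of a problem and require the answer to report the length of the delay. The same arguments answer a question of those authors: the totalizing jump preserves the meet of two degrees only if they are comparable.

## 1. The theorem

A *jump operator* on a partial order is a monotone map $j$ with $a<j(a)$ for all $a$ [5]. The operation traditionally called the jump in Weihrauch complexity [3] is not one. An explicit jump operator on the Weihrauch degrees was found by Andrews, Lempp, Marcone, Miller and Valenti [1]. We first recall its definition.

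Let $\mathcal B=\mathbb N^{\mathbb N}$. Juxtaposition of numbers and sequences denotes concatenation. Thus $np$ is the number $n$ followed by the sequence $p$, and $nA=\{np:p\in A\}$ for $A\subseteq\mathcal B$.

A *problem* $f$ assigns to each $p\in\mathcal B$ a set $f(p)\subseteq\mathcal B$ of solutions. Its domain is $\operatorname{dom}f=\{p:f(p)\ne\emptyset\}$, and it is *total* if $\operatorname{dom}f=\mathcal B$.

We write $g\le f$ (*Weihrauch reducibility*) if there are partial computable functionals $\Phi,\Psi$ such that, for every $p\in\operatorname{dom}g$,
$$\Phi(p)\in\operatorname{dom}f\qquad\text{and}\qquad \Psi(p,q)\in g(p)\ \text{ for all }q\in f(\Phi(p)).$$
This is a preorder, with equivalence $\equiv$ and strict part $<$. A reduction is *strong* if $\Psi$ does not use $p$. See [4] for background.

The *totalization* of $f$ is
$$Tf(p)=\begin{cases}f(p)&\text{if }p\in\operatorname{dom}f,\\ \mathcal B&\text{otherwise.}\end{cases}$$

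Fix a standard enumeration $(\Phi_n,\Psi_n)_{n\in\mathbb N}$ of all pairs of partial computable functionals, in one and two arguments respectively. Put
$$Uf(np)=\{\Psi_n(p,q):q\in f(\Phi_n(p))\}$$
if $\Phi_n(p)\in\operatorname{dom}f$ and all the displayed values are defined. Otherwise put $Uf(np)=\emptyset$. The *totalizing jump* of $f$ is
$$Jf=T(Uf).$$
This is the definition in [1], with the two indices used there coded as one number.

**Theorem 1** ([1, §3]). *For all problems $f$ and $g$:*

- **(a)** $f<Jf$.
- **(b)** $f\le g$ *if and only if* $Jf\le Jg$.
- **(c)** $Uf\equiv f$, *and* $Tg\le Jf$ *whenever* $g\le f$. *Thus $Jf$ has the greatest degree among the totalizations of problems reducible to $f$, and also among those of problems equivalent to $f$.*

The proof in [1] is the only earlier one that we know. This note makes two contributions.

1. Section 2 gives a simpler, self-contained proof of Theorem 1. Section 3 compares it with the original and identifies the ingredients taken from there.
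2. Section 4 proves that $J(f\sqcap g)\equiv Jf\sqcap Jg$ holds exactly when $f$ and $g$ are comparable. In [1] this identity is shown to fail for certain pairs, and the last open question of [1, §6] asks whether it can hold for an incomparable pair.

## 2. Proof of Theorem 1

**Step 1: maximality and monotonicity.** We have $Uf\le f$ via $np\mapsto\Phi_n(p)$ and $(np,q)\mapsto\Psi_n(p,q)$.

By definition, $g\le f$ via $(\Phi_n,\Psi_n)$ means exactly that
$$\emptyset\ne Uf(np)\subseteq g(p)\qquad\text{for all }p\in\operatorname{dom}g.\tag{1}$$
Since $Tg(p)=\mathcal B$ outside $\operatorname{dom}g$, this implies
$$Jf(np)\subseteq Tg(p)\qquad\text{for all }p\in\mathcal B.\tag{2}$$
So $g\le f$ implies $g\le Uf$ and $Tg\le Jf$: prefix $n$ to the input and return the answer unchanged. This proves (c), and also $f\le Tf\le Jf$.

If $f\le g$, then $Uf\le g$, so $Jf=T(Uf)\le Jg$ by (c).

**Step 2: $Jf\not\le f$.** For $A\subseteq\mathcal B$ let $A^+=\{(k+1)q:kq\in A\}$. The problem
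$$d(jp)=Jf(jjp)^+\qquad(j\in\mathbb N,\ p\in\mathcal B)$$
is total, and $d\le Jf$. If $Jf\le f$, then $d\le f$ via some pair $(\Phi_n,\Psi_n)$. Applying (2) to $d$ at any input of the form $np$ gives
$$Jf(nnp)\subseteq d(np)=Jf(nnp)^+.$$
But a nonempty set $A$ is never contained in $A^+$: consider an element of $A$ with least first entry. This proves (a).

**Step 3: $Jf\le Jg$ implies $f\le g$.** Define the *delayed* problem
$$f^\delta(0^k1p)=k\,f(p),$$
with no solutions at inputs of any other form. Thus an answer must give the delay $k$, followed by a solution of $f$ at $p$. Counting the initial zeros shows that $f^\delta\le f$. By (c), $T(f^\delta)\le Jf\le Jg$. Let $(\Phi,\Psi)$ witness $T(f^\delta)\le Jg$.

Since $T(f^\delta)$ is total, this reduction works at $0^\omega$. Pick $z\in Jg(\Phi(0^\omega))$, and let $m$ be the first entry of $\Psi(0^\omega,z)$. Fix $k>m$ so large that the computation of this entry reads at most the first $k$ entries of $0^\omega$.

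Let $p\in\operatorname{dom}f$ and $x=0^k1p$. Every element of $T(f^\delta)(x)$ begins with $k$, whereas $\Psi(x,z)$, if defined, begins with $m$. Hence $z\notin Jg(\Phi(x))$. In particular $Jg(\Phi(x))\ne\mathcal B$, so $\Phi(x)$ lies in $\operatorname{dom}Ug$, where $Jg$ and $Ug$ agree.

Therefore $f\le Ug$: given $p$, ask for $q\in Ug(\Phi(0^k1p))$ and return $\Psi(0^k1p,q)$ without its first entry. Since $Ug\le g$, this completes the proof of (b). ∎

**Scope.** For a problem on represented spaces, [1] defines the jump to be that of its realizer version, which is a strongly equivalent problem on $\mathcal B$. So (a) and (b) hold for all represented spaces. Part (c), here as in [1], concerns problems on $\mathcal B$.

The reductions $f\le Jf$ and $Jf\le Jg$ produced in Step 1 are strong. We therefore also recover the fact that $J$ is a jump operator on the strong Weihrauch degrees.

## 3. Comparison with the original proof

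The proof above uses three facts of computability theory: there is a universal machine, computable maps are closed under composition, and a halting computation reads finitely much of its input.

| Claim | Proof in [1, §3] | Proof above |
|---|---|---|
| Monotonicity | Uniformly computes indices of composed functionals and verifies the resulting reduction by cases. | One application of (c). |
| Strictness | Introduces a second version of $J$, whose functionals receive their own indices, and a third with shifted outputs. Both equivalences are established, the first by s-m-n, before diagonalizing. | One substitution in (2), for $J$ itself. |
| $Jf\le Jg\Rightarrow f\le g$ | Defines a functional in terms of its own index, which relies on the recursion theorem. On each input it searches the possible oracle answers for a value to diagonalize against. | Runs the reduction once at $0^\omega$ and fixes one integer $k$. There is no self-reference. |

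The problem $Uf$ and the proof of (c) come from [1], as does the observation that $A\not\subseteq A^+$. In Steps 1 and 2, the saving comes from routing everything through (2). Transitivity of $\le$ then supplies the one index needed, and no index has to be computed.

Step 3 is a different argument from the original. Fixing an output digit by continuity and then making it wrong is a familiar technique. It is used in [1, §4] for one particular problem, totalized choice on $\mathbb N$. Inputs of the form $0^k1p$ also occur in [1] for other purposes, and the question of when totalization can be removed from an oracle is studied in [2].

The new point is to copy the length of the delay into the answer. Whatever digit the reduction commits to, a long enough delay makes that digit wrong while leaving every instance of $f$ available. This makes the continuity argument work for an arbitrary problem.

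## 4. An application to meets

This section is not needed for Theorem 1. It extends Steps 2 and 3 to settle the question from [1].

Let $\langle\cdot,\cdot\rangle$ be the usual pairing on $\mathcal B$. Define
$$(f\sqcap g)(\langle p,q\rangle)=0f(p)\cup1g(q)$$
for $p\in\operatorname{dom}f$ and $q\in\operatorname{dom}g$, with no solutions elsewhere. We use the standard fact that $f\sqcap g$ is the greatest lower bound of $f$ and $g$ under $\le$ [4].

**Theorem 2.** *For problems $f$ and $g$, the following are equivalent.*

- **(i)** $f\le g$ *or* $g\le f$.
- **(ii)** $Jf\sqcap Jg\equiv J(f\sqcap g)$.
- **(iii)** $Jf\sqcap Jg\equiv Jh$ *for some problem* $h$.

The first lemma extends Step 2.

**Lemma 3.** *If $f\sqcap Jg\le g$, then $f\le g$.*

*Proof.* For $j\in\mathbb N$ and $p\in\operatorname{dom}f$, put
$$d(jp)=0f(p)\ \cup\ Jg(jjp)^+,$$
with no solutions elsewhere. Then $d\le f\sqcap Jg$: query $\langle p,jjp\rangle$, keep an answer $0r$, and turn an answer $1kr$ into $(k+1)r$. Hence $d\le g$ via some pair $(\Phi_n,\Psi_n)$.

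Let $p\in\operatorname{dom}f$ and $X=Ug(nnp)$. By (1), $\emptyset\ne X\subseteq d(np)$. In particular $X=Jg(nnp)$, so
$$X\subseteq 0f(p)\cup X^+.$$
Thus $0r\in X$ implies $r\in f(p)$, and $(k+1)r\in X$ implies $kr\in X$. By induction on $k$, we have $r\in f(p)$ whenever $kr\in X$.

Querying $nnp$ and deleting the first entry of the answer therefore reduces $f$ to $Ug$, and $Ug\le g$. ∎

The second lemma extends Step 3.

**Lemma 4.** *If $Jf\sqcap Jg\le Jh$, then $f\sqcap Jg\le h$ or $g\sqcap Jf\le h$.*

*Proof.* Put $F=T((Uf)^\delta)$ and $G=T((Ug)^\delta)$. By Theorem 1(c), $F\le Jf$ and $G\le Jg$. So $F\sqcap G\le Jh$, say via $(\Phi,\Psi)$.

Let $o=\langle0^\omega,0^\omega\rangle$ and pick $z\in Jh(\Phi(o))$. Let $b\in\{0,1\}$ and $m$ be the first two entries of $\Psi(o,z)$. By symmetry, assume $b=0$. Fix $k>m$ so large that the computation of these two entries reads at most the first $k$ entries of each component of $o$.

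For $p\in\operatorname{dom}Uf$ and $q\in\mathcal B$, let $x=\langle0^k1p,\,0^k1q\rangle$. Then
$$(F\sqcap G)(x)=0k\,Uf(p)\ \cup\ 1\,G(0^k1q).$$
No element of this set begins with $0m$, whereas $\Psi(x,z)$ does if it is defined. So $z\notin Jh(\Phi(x))$, and hence $\Phi(x)\in\operatorname{dom}Uh$. Consequently $\Psi(x,y)\in(F\sqcap G)(x)$ for every $y\in Uh(\Phi(x))$.

Deleting the first entry of an element of $G(0^k1q)$ gives an element of $Jg(q)$. This holds by definition if $q\in\operatorname{dom}Ug$, and otherwise because $Jg(q)=\mathcal B$. So deleting the second entry of $\Psi(x,y)$ gives an element of $(Uf\sqcap Jg)(\langle p,q\rangle)$. Thus
$$f\sqcap Jg\equiv Uf\sqcap Jg\le Uh\le h.\qquad∎$$

*Proof of Theorem 2.* Monotonicity of $J$ gives (i)⇒(ii), and (ii)⇒(iii) is trivial.

Assume (iii). Then $Jh\le Jf$ and $Jh\le Jg$, so $h\le f$ and $h\le g$ by Theorem 1(b). Lemma 4 gives $f\sqcap Jg\le h\le g$ or $g\sqcap Jf\le h\le f$. Lemma 3 then gives $f\le g$ or $g\le f$. ∎
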